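# Bourin's subadditivity inequality with an optimal, dimension-free number of unitaries

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_1,\dots,A_m$ be normal $n\times n$ matrices and let $f\ge0$ be concave on $[0,\infty)$. Bourin proved that $f(|\sum A_i|)$ is dominated by $\sum f(|A_i|)$ in every symmetric norm. We prove that it is dominated in the Loewner order by an average of $m+2$ unitary conjugates of $\sum f(|A_i|)$, whatever the dimension. For $m\ge2$, the least number of unitaries that always suffices is exactly $\min\{n,m+2\}$. For positive matrices it is exactly $\min\{n,m+1\}$. We extend the result to expansive congruences and to non-normal matrices. We also solve Bourin's problem of characterizing the positive linear maps that satisfy his inequality.

## 1. Introduction

Throughout, $f:[0,\infty)\to[0,\infty)$ is concave, and hence nondecreasing. We write $\mathbb M_n$ and $\mathbb M_{L,n}$ for the complex $n\times n$ and $L\times n$ matrices. "Positive" means positive semidefinite. Eigenvalues $\lambda_j$ and singular values $s_j$ are listed in nonincreasing order. For Hermitian $X,Y\in\mathbb M_n$, write
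$$
X\le_N Y\quad\text{if}\quad X\le\frac1N\sum_{l=1}^N U_lYU_l^*\ \text{ for some unitaries }U_1,\dots,U_N\in\mathbb M_n .
$$

### Known results

Bourin [4], extending the positive case of Bourin and Uchiyama [9], proved that
$$
\Big\|f\Big(\Big|\sum_{i=1}^mA_i\Big|\Big)\Big\|\le\Big\|\sum_{i=1}^m f(|A_i|)\Big\| \tag{1}
$$
for normal $A_i\in\mathbb M_n$ and all symmetric (unitarily invariant) norms. He also proved a version for sums $\sum Z_i^*A_iZ_i$ with $Z_i^*Z_i\ge I$ [4, Theorem 3.3], and asked which positive linear maps satisfy such an inequality.

The best Loewner-order form of (1) known to me is that of Bourin and Lee [8, Theorem 2.4], from 2026:
$$
f\Big(\Big|\sum A_i\Big|\Big)\le_n\sum f(|A_i|). \tag{2}
$$
Here the number of unitaries is the dimension. For positive $X,Y\in\mathbb M_n$, the relation $X\le_nY$ is equivalent to domination in all symmetric norms [8, Lemma 2.3], so (2) is equivalent to (1). Norm domination alone cannot give fewer unitaries, as $X=I_n$ and $Y=\operatorname{diag}(n,0,\dots,0)$ show. In the linear case $f(t)=t$, two unitaries suffice [7].

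A different type of inequality is
$$f(|A+B|)\le Uf(|A|)U^*+Vf(|B|)V^*.$$
It follows from Thompson's triangle inequality and a theorem of Aujla and Bourin [2]; see the survey [10]. Its positive case was recently refined by Aouichaoui and Lee [1]. These results rotate the summands separately, so they do not compare $f(|A+B|)$ with the matrix $f(|A|)+f(|B|)$.

For arbitrary matrices, Lee's argument [13] (see [15, Section 3] for $m$ summands) gives
$$
\Big\|f\Big(\Big|\sum A_i\Big|\Big)\Big\|^2\le\Big\|\sum f(|A_i|)\Big\|\,\Big\|\sum f(|A_i^*|)\Big\| \tag{3}
$$
when $f$ is also geometrically convex. For general concave $f$, Li [14] reduced the best constant in the Schatten-norm comparison of $f(|\sum A_i|)$ with $\sum f(|A_i|)$ to the linear case. We do not study those constants here.

### New results

**Theorem A.** *Let $A_1,\dots,A_m\in\mathbb M_n$ be normal. There are unitaries $U_1,\dots,U_{m+2}\in\mathbb M_n$ such that*
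$$
f\Big(\Big|\sum_{i=1}^mA_i\Big|\Big)\le\frac1{m+2}\sum_{l=1}^{m+2}U_l\Big(\sum_{i=1}^mf(|A_i|)\Big)U_l^* .
$$
*If all the $A_i$ are positive, $m+2$ can be replaced by $m+1$.*

*For every $m\ge2$ and $n\ge1$, the least number of unitaries that works for all $f$ and all normal $A_i$ is exactly $\min\{n,m+2\}$. For positive $A_i$ it is exactly $\min\{n,m+1\}$. Fewer unitaries do not suffice even if arbitrary convex weights are allowed.*

So in the setting of the main theorem of [4], with two normal matrices,
$$f(|A+B|)\le_4 f(|A|)+f(|B|)$$
in every dimension, and $4$ cannot be replaced by $3$ once $n\ge4$.

Theorem A contains (1). It also bounds individual singular values by individual eigenvalues, which norm domination does not do beyond the largest one.

**Corollary.** *Let $A_1,\dots,A_m\in\mathbb M_n$ be normal, and put $T=\sum A_i$, $S=\sum f(|A_i|)$ and $N=m+2$. If the $A_i$ are positive, one may take $N=m+1$. For integers $j_l\ge0$ with $j_1+\dots+j_N<n$,*
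$$
f\big(s_{1+j_1+\dots+j_N}(T)\big)\le\frac1N\sum_{l=1}^N\lambda_{1+j_l}(S).
$$
*In particular,*
$$
f\big(s_{1+Nj}(T)\big)\le\lambda_{1+j}(S). \tag{4}
$$
*For every $m\ge2$ and $j\ge1$, the index $1+Nj$ in (4) cannot be lowered, in either the normal or the positive case.*

The upper bounds in Theorem A are a special case of the following strengthening of [4, Theorem 3.3].

**Theorem B.** *For $1\le i\le m$, let $A_i\in\mathbb M_{n_i}$ be normal and let $Z_i\in\mathbb M_{n_i,n}$ satisfy $Z_iZ_i^*\ge I$. Assume $\sum n_i\ge n$. Then*
$$
f\Big(\Big|\sum_{i=1}^m Z_i^*A_iZ_i\Big|\Big)\le_{m+2}\sum_{i=1}^m Z_i^*f(|A_i|)Z_i .
$$
*If all the $A_i$ are positive, $m+2$ can be replaced by $m+1$.*

For square $Z_i$, the hypothesis is the usual expansivity $Z_i^*Z_i\ge I$.

Normality can be dropped if both moduli are used.

**Theorem C.** *Let $A_1,\dots,A_m\in\mathbb M_n$ be arbitrary, and put $S=\sum f(|A_i|)$ and $S'=\sum f(|A_i^*|)$. For each $t>0$ there are unitaries $U_l,V_l\in\mathbb M_n$ such that*
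$$
f\Big(\Big|\sum_{i=1}^m A_i\Big|\Big)\le\frac t2\cdot\frac1{m+1}\sum_{l=1}^{m+1}U_lSU_l^*+\frac1{2t}\cdot\frac1{m+1}\sum_{l=1}^{m+1}V_lS'V_l^* . \tag{5}
$$
*In particular, (3) holds for every nonnegative concave $f$ and every symmetric norm. For $t=1$ and $n>m\ge2$, neither average can be replaced by an average of fewer terms.*

Finally, we solve the problem posed in [4] after Theorem 3.3.

**Theorem D.** *For a positive linear map $\Phi:\mathbb M_d\to\mathbb M_n$, the following are equivalent.*

*(i) $\|f(|\Phi(A)|)\|\le\|\Phi(f(|A|))\|$ for all normal $A$, all nonnegative concave $f$ and all symmetric norms.*

*(ii) $\operatorname{Tr}\Phi(E)\ge\operatorname{rank}\Phi(E)$ for every rank-one orthogonal projection $E$, and $\operatorname{Tr}\Phi(I)\ge n$.*

*If (i) is required only when $f(0)=0$, the equivalence holds with the condition $\operatorname{Tr}\Phi(I)\ge n$ omitted.*

The proofs do not use (1). Lemma 1 uses supporting lines of $f$ to bound every eigenvalue of the left side by the corresponding eigenvalue of a weighted sum of two pinchings of a Gram matrix. Lemma 3 bounds such a sum by a short unitary average.

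## 2. Quoted results

We use the min–max principle and two of its standard consequences. First, $X\le_1Y$ if and only if $\lambda_j(X)\le\lambda_j(Y)$ for all $j$. Second, Hermitian matrices satisfy Weyl's inequality
$$
\lambda_{1+j_1+\dots+j_N}(Y_1+\dots+Y_N)\le\sum_{l=1}^N\lambda_{1+j_l}(Y_l). \tag{6}
$$

We also use the inequality of Bhatia and Kittaneh [3]: for $X,Y\in\mathbb M_{L,n}$ with $L\ge n$,
$$
2s_j(X^*Y)\le\lambda_j(XX^*+YY^*),\qquad 1\le j\le n. \tag{7}
$$
The rectangular case follows from the square case by adding zero columns.

For $I=\{i_1<\dots<i_r\}\subseteq\{1,\dots,n\}$, let $\pi(I)$ be the partition $(i_r-r,\dots,i_1-1)$. Let $\sigma_\mu$ denote the Schur function of a partition $\mu$. A tuple $(I_1,\dots,I_N;K)$ of subsets of common size $r$, with $1\le r\le n$, is a *Horn tuple* if $\sigma_{\pi(K)}$ occurs in the product $\sigma_{\pi(I_1)}\cdots\sigma_{\pi(I_N)}$.

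**Fulton's theorem** ([11], building on work of Klyachko and Friedland; see also [1, Section 4]). *Let $X,Y_1,\dots,Y_N\in\mathbb M_n$ be Hermitian. There are unitaries $U_l$ with $X\le\sum_l U_lY_lU_l^*$ if and only if*
$$
\sum_{k\in K}\lambda_k(X)\le\sum_{l=1}^N\sum_{i\in I_l}\lambda_i(Y_l)
$$
*for every Horn tuple $(I_1,\dots,I_N;K)$.*

## 3. Four lemmas

**Lemma 1 (supporting lines).** *Let $D\in\mathbb M_L$ be positive and diagonal, and put $F=f(D)$. There are positive diagonal matrices $C,R$, depending only on $f$ and $D$, such that $C^2+R^2=I$ and*
$$
f\big(\lambda_j(D^{1/2}\Gamma D^{1/2})\big)\le\lambda_j\big(CFC+RF^{1/2}\Gamma F^{1/2}R\big) \tag{8}
$$
*for every positive $\Gamma\in\mathbb M_L$ and every $j$.*

*Proof.* Write $D=\operatorname{diag}(d_p)$. If $d_p>0$, choose a supporting line of $f$ at $d_p$:
$$
f(x)\le a_p+b_px\quad(x\ge0),\qquad f(d_p)=a_p+b_pd_p .
$$
Then $a_p\ge f(0)\ge0$, and $b_p\ge0$ because $f\ge0$ on the whole half-line. If $d_p=0$, put $a_p=f(0)$ and $b_p=0$.

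With $a=\operatorname{diag}(a_p)$ and $b=\operatorname{diag}(b_p)$ we have $F=a+bD$. Hence there are positive diagonal $C,R$ with
$$C^2+R^2=I,\qquad C^2F=a,\qquad R^2F=bD.$$
(Where $f(d_p)=0$, take $C_{pp}=1$ and $R_{pp}=0$.) Put $H=D^{1/2}\Gamma D^{1/2}$. The matrix on the right of (8) is
$$M=a+b^{1/2}Hb^{1/2}.$$

Let $c=\lambda_j(H)$. If $c=0$, then (8) follows from $M\ge a\ge f(0)I$.

Suppose $c>0$. Let $\mathcal K$ be the range of $D$, and let $\mathcal E$ be spanned by orthonormal eigenvectors of $H$ for $\lambda_1(H),\dots,\lambda_j(H)$. These eigenvalues are nonzero, so $\mathcal E\subseteq\mathcal K$. The space
$$\mathcal F=\{y\in\mathcal K:\ b^{1/2}y\in\mathcal E\}$$
is the kernel of a linear map $\mathcal K\to\mathcal K/\mathcal E$, so $\dim\mathcal F\ge j$. For $y\in\mathcal F$,
$$
y^*My\ge y^*ay+c\,y^*by=\sum_{p:\,d_p>0}(a_p+b_pc)|y_p|^2\ge f(c)\|y\|^2 .
$$
The min–max principle gives $\lambda_j(M)\ge f(c)$. ∎

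The next lemma expresses a familiar stability of Horn's inequalities under repetition of eigenvalues (compare the quaternionic case in [11, 12]). We include a proof.

**Lemma 2 (cancellation).** *Let $X,Y\in\mathbb M_n$ be Hermitian. If $X\oplus X\le_NY\oplus Y$, then $X\le_NY$.*

*Proof.* The property "$\sigma_\nu$ occurs in $\sigma_{\mu_1}\cdots\sigma_{\mu_N}$" is preserved by each of the following operations, applied to all the partitions at once.

(a) *Multiplying every part by $2$.* For $N=2$, replace each box of a Littlewood–Richardson tableau by two horizontally adjacent boxes with the same entry. The general case follows by induction, since Littlewood–Richardson coefficients are nonnegative.

(b) *Conjugation.* The map $\sigma_\mu\mapsto\sigma_{\mu'}$ extends to a ring automorphism of the symmetric functions.

Applying (a), (b), (a), (b) in turn multiplies each part by $2$ and lists it twice. This sends $\pi(I)$ to $\pi(\hat I)$, where $\hat I=\{2i-1,\,2i:\ i\in I\}$. So if $(I_1,\dots,I_N;K)$ is a Horn tuple in dimension $n$, then $(\hat I_1,\dots,\hat I_N;\hat K)$ is one in dimension $2n$.

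Apply the necessity part of Fulton's theorem to the hypothesis and this doubled tuple. It gives
$$
2\sum_{k\in K}\lambda_k(X)\le\frac2N\sum_{l=1}^N\sum_{i\in I_l}\lambda_i(Y).
$$
The sufficiency part now gives $X\le_NY$. ∎

A *coordinate pinching with $m$ blocks* is a map $\mathcal P(G)=\sum_{i=1}^mP_iGP_i$, where the $P_i$ are diagonal projections, possibly zero, with sum $I$. It is classical that such a map is an average of $m$ unitary conjugations, built from roots of unity [5]. We adapt that device to two pinchings with diagonal weights.

**Lemma 3 (two pinchings).** *Let $\mathcal P$ and $\mathcal Q$ be coordinate pinchings of $\mathbb M_L$ with $m$ and $q$ blocks. Let $C,R$ be real diagonal matrices with $C^2+R^2=I$. Then, for every Hermitian $G\in\mathbb M_L$,*
$$
C\,\mathcal P(G)\,C+R\,\mathcal Q(G)\,R\ \le_{m+q}\ G .
$$

*Proof.* Denote the left side by $M$. Label the projections $P_1,\dots,P_m$ and $Q_0,\dots,Q_{q-1}$. Let $N=m+q$, let $\omega$ be a primitive $N$th root of unity, and set
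$$
\Omega=\sum_{i=1}^m\omega^iP_i,\qquad\Lambda=\sum_{k=0}^{q-1}\omega^kQ_k,\qquad
V_l=\begin{pmatrix}R\Lambda^l&C\Omega^l\\-C\Omega^{-l}&R\Lambda^{-l}\end{pmatrix}.
$$
All four blocks are diagonal and $C^2+R^2=I$, so $V_l$ is unitary. The Hermitian matrix $V_l(G\oplus G)V_l^*$ has blocks
$$
\begin{aligned}
(1,1):&\quad R\Lambda^lG\Lambda^{-l}R+C\Omega^lG\Omega^{-l}C,\\
(2,2):&\quad R\Lambda^{-l}G\Lambda^{l}R+C\Omega^{-l}G\Omega^{l}C,\\
(1,2):&\quad C\Omega^lG\Lambda^lR-R\Lambda^lG\Omega^lC .
\end{aligned}
$$
Average over $l=1,\dots,N$. The average of $\Omega^{\pm l}G\Omega^{\mp l}$ is $\mathcal P(G)$, and that of $\Lambda^{\pm l}G\Lambda^{\mp l}$ is $\mathcal Q(G)$. The $(1,2)$ block equals
$$\sum_{i,k}\omega^{(i+k)l}\,(CP_iGQ_kR-RQ_kGP_iC).$$
Its average is zero, because $1\le i+k\le N-1$. Therefore
$$
M\oplus M=\frac1N\sum_{l=1}^NV_l(G\oplus G)V_l^*,
$$
and Lemma 2 finishes the proof. ∎

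**Lemma 4 (returning to dimension $n$).** *Let $L\ge n$. Let $X\in\mathbb M_n$ and $M\in\mathbb M_L$ be Hermitian, with $\lambda_j(X)\le\lambda_j(M)$ for $j\le n$. Suppose that*
$$M\le\sum_lc_lV_lB_lB_l^*V_l^*,$$
*where $c_l\ge0$, $B_l\in\mathbb M_{L,n}$, and the $V_l\in\mathbb M_L$ are unitary. Then $X\le\sum_lc_lU_lB_l^*B_lU_l^*$ for some unitaries $U_l\in\mathbb M_n$.*

*Proof.* Map an ordered orthonormal eigenbasis of $X$ to the first $n$ vectors of one for $M$. This defines an isometry $J\in\mathbb M_{L,n}$ with $X\le J^*MJ$. By the min–max principle,
$$
\lambda_j(J^*V_lB_lB_l^*V_l^*J)\le\lambda_j(B_lB_l^*)=\lambda_j(B_l^*B_l),\qquad j\le n .
$$
So $J^*V_lB_lB_l^*V_l^*J\le_1B_l^*B_l$ for each $l$. Multiply by $c_l$ and add. ∎

## 4. The upper bounds

### Proof of Theorem B

Put $T=\sum Z_i^*A_iZ_i$, $S=\sum Z_i^*f(|A_i|)Z_i$ and $L=\sum n_i$. As in [4], we first treat Hermitian matrices by separating signs, and then pass to normal matrices by dilation.

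*Hermitian and positive matrices.* Diagonalize each $A_i$ and absorb the diagonalizing unitary into $Z_i$. This preserves $T$, $S$ and the condition $Z_iZ_i^*\ge I$. We may then write
$$A_1\oplus\dots\oplus A_m=D\Sigma,$$
with $D$ positive diagonal and $\Sigma$ diagonal with entries $\pm1$. If all the $A_i$ are positive, take $\Sigma=I$.

Let $W\in\mathbb M_{L,n}$ be the block column with entries $Z_1,\dots,Z_m$. Put
$$F=f(D),\qquad B=F^{1/2}W,\qquad G=BB^*.$$
Then $T=W^*D\Sigma W$ and $S=B^*B$.

Let $\mathcal P$ be the pinching onto the $m$ diagonal blocks of sizes $n_1,\dots,n_m$. Since $\mathcal P(WW^*)=\bigoplus Z_iZ_i^*\ge I$, we have
$$
F\le\mathcal P(G). \tag{9}
$$
The map $\mathcal Q(X)=\frac12(X+\Sigma X\Sigma)$ is a coordinate pinching with $q=2$ blocks. In the positive case it is the identity map, and we take $q=1$.

Apply (7) to $D^{1/2}W$ and $D^{1/2}\Sigma W$:
$$
s_j(T)\le\lambda_j\big(D^{1/2}\mathcal Q(WW^*)D^{1/2}\big),\qquad j\le n .
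$$
Now use the monotonicity of $f$, Lemma 1 with $\Gamma=\mathcal Q(WW^*)$, and (9). Since $F^{1/2}\Gamma F^{1/2}=\mathcal Q(G)$, we obtain
$$
\lambda_j(f(|T|))\le\lambda_j\big(CFC+R\,\mathcal Q(G)R\big)\le\lambda_j(M),\qquad M:=C\,\mathcal P(G)C+R\,\mathcal Q(G)R .
$$
By Lemma 3, $M\le_{m+q}BB^*$. By Lemma 4, $f(|T|)\le_{m+q}B^*B=S$. This proves the Hermitian and positive cases.

*Normal matrices.* Apply the Hermitian case to
$$
\tilde A_i=\begin{pmatrix}0&A_i\\A_i^*&0\end{pmatrix},\qquad\tilde Z_i=Z_i\oplus Z_i .
$$
Normality gives $|\tilde A_i|=|A_i|\oplus|A_i|$. Also $|\sum\tilde Z_i^*\tilde A_i\tilde Z_i|=|T^*|\oplus|T|$. Hence
$$f(|T^*|)\oplus f(|T|)\le_{m+2}S\oplus S .$$
Since $|T^*|$ is unitarily similar to $|T|$, Lemma 2 yields $f(|T|)\le_{m+2}S$. ∎

Taking $Z_i=I$ gives the bounds $m+2$ and $m+1$ in Theorem A. The bound $n$ is (2). The inequalities in the Corollary follow from (6).

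### Proof of the inequalities in Theorem C

Take singular value decompositions $A_i=X_i^*D_iY_i$, with $X_i,Y_i$ unitary. Let $X,Y\in\mathbb M_{mn,n}$ be the block columns formed by the $X_i$ and by the $Y_i$. Put
$$D=\bigoplus D_i,\quad F=f(D),\quad B=F^{1/2}Y,\quad B'=F^{1/2}X,\quad G=BB^*,\quad G'=B'B'^* .$$
Then
$$T:=\sum A_i=X^*DY,\qquad S=B^*B,\qquad S'=B'^*B'.$$
For the pinching $\mathcal P$ onto the $m$ diagonal blocks, $\mathcal P(G)=\mathcal P(G')=F$.

Apply (7) to $t^{-1/2}D^{1/2}X$ and $t^{1/2}D^{1/2}Y$:
$$
s_j(T)\le\lambda_j(D^{1/2}\Gamma D^{1/2}),\qquad\Gamma=\tfrac t2YY^*+\tfrac1{2t}XX^* .
$$
Lemma 1 and the inequality $1\le\frac t2+\frac1{2t}$ give $\lambda_j(f(|T|))\le\lambda_j(M)$ for $j\le n$, where
$$
M=\frac t2\big(C\,\mathcal P(G)C+RGR\big)+\frac1{2t}\big(C\,\mathcal P(G')C+RG'R\big).
$$
Apply Lemma 3 with $q=1$ to each bracket, and then Lemma 4. This proves (5).

Taking a symmetric norm in (5) gives $\|f(|T|)\|\le\frac t2\|S\|+\frac1{2t}\|S'\|$. The infimum over $t>0$ gives (3). ∎

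## 5. Optimality

We perturb a commuting family for which both sides equal $I$. The perturbation changes the right side to first order and the left side only to second order.

Fix $m\ge2$ and $2\le k\le m+2$, and let $f(x)=\min\{x,1\}$. Choose distinct vectors $\beta,\gamma\in(0,1)^m$, each with sum $1$. With $E_{pp}$ the diagonal matrix units of $\mathbb M_{m+2}$, let $D_i$, for $1\le i\le m$, be the leading $k\times k$ corner of
$$
(i+1)E_{ii}+\beta_iE_{m+1,m+1}-\gamma_iE_{m+2,m+2}.
$$
Put $F_i=f(|D_i|)$, and write $F_i(p)$ for its $p$th diagonal entry. These matrices have four properties.

1. If $k\le m+1$, every $D_i$ is positive.
2. $\sum_iF_i=I_k$.
3. The diagonal entries of $\sum_iD_i$ are the first $k$ terms of $2,3,\dots,m+1,1,-1$. They are distinct and have modulus at least $1$.
4. The vectors $(F_1(p),\dots,F_m(p))$, for $1\le p\le k$, are distinct. They are the first $k$ terms of $e_1,\dots,e_m,\beta,\gamma$, where the $e_i$ are the standard basis vectors.

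For each unordered pair $\{p,q\}$ with $p\ne q$, use property 4 to choose one index $i$ with $F_i(p)\ne F_i(q)$. For that index set
$$
(\Xi_i)_{pq}=-(\Xi_i)_{qp}=\frac1{F_i(q)-F_i(p)} .
$$
Set all other entries of $\Xi_1,\dots,\Xi_m\in\mathbb M_k$ equal to zero. These matrices are real and skew-symmetric, and
$$
\sum_{i=1}^m(\Xi_iF_i-F_i\Xi_i)=K,
$$
where $K$ has zero diagonal and all other entries equal to $1$. The eigenvalues of $K$ are $k-1,-1,\dots,-1$.

For $\varepsilon>0$, define the real symmetric matrices
$$
A_i=e^{\varepsilon\Xi_i}D_ie^{-\varepsilon\Xi_i},\qquad T_\varepsilon=\sum A_i,\qquad S_\varepsilon=\sum f(|A_i|).
$$
Then $S_\varepsilon=\sum e^{\varepsilon\Xi_i}F_ie^{-\varepsilon\Xi_i}=I+\varepsilon K+O(\varepsilon^2)$, so
$$
\lambda_2(S_\varepsilon)=1-\varepsilon+O(\varepsilon^2). \tag{10}
$$
On the other hand,
$$T_\varepsilon=\sum D_i+\varepsilon\sum(\Xi_iD_i-D_i\Xi_i)+O(\varepsilon^2).$$
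The unperturbed matrix is diagonal with simple eigenvalues, and the first-order term has zero diagonal. So the eigenvalues move by $O(\varepsilon^2)$, and property 3 gives $f(s_k(T_\varepsilon))\ge1-O(\varepsilon^2)$. For small $\varepsilon>0$ we therefore have
$$
f(s_k(T_\varepsilon))>\lambda_2(S_\varepsilon). \tag{11}
$$
Since $f(0)=0$, this persists when the $A_i$ are padded with zero rows and columns to any size $n\ge k$.

**Optimality in Theorem A.** Suppose $f(|T_\varepsilon|)$ were dominated by a convex combination of $N\le k-1$ unitary conjugates of $S_\varepsilon$. By (6),
$$
f(s_k(T_\varepsilon))\le\lambda_{N+1}\big(f(|T_\varepsilon|)\big)\le\lambda_2(S_\varepsilon),
$$
which contradicts (11). So at least $k$ unitaries are needed. Take $k=\min\{n,m+2\}$ in the normal case and $k=\min\{n,m+1\}$ in the positive case. The case $n=1$ is trivial. This completes the proof of Theorem A. ∎

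**Optimality in the Corollary.** Take $k=N$, and replace each $A_i$ by the direct sum of $j$ copies of itself. Then (11) becomes $f(s_{Nj}(T))>\lambda_{1+j}(S)$. ∎

**Optimality in Theorem C.** Take $k=m+1$, and now put $A_i=e^{\varepsilon\Xi_i}D_i$. Then $|A_i|=D_i$ and $|A_i^*|=e^{\varepsilon\Xi_i}D_ie^{-\varepsilon\Xi_i}$. Hence $S=I$ and $S'=S_\varepsilon$.

For $T=\sum A_i$, the matrix $T^*T$ is a perturbation of $(\sum D_i)^2$ whose first-order term has zero diagonal. Since $(\sum D_i)^2$ is diagonal with simple eigenvalues, all at least $1$, we get $f(s_{m+1}(T))\ge1-O(\varepsilon^2)$.

Suppose (5) held for $t=1$ with at most $m$ terms in the second average, and any number in the first. Then (6) and (10) would give
$$
f(s_{m+1}(T))\le\tfrac12+\tfrac12\lambda_2(S_\varepsilon)=1-\tfrac\varepsilon2+O(\varepsilon^2),
$$
which is false for small $\varepsilon$. Padding with zeros covers every $n>m$, and taking adjoints exchanges the two averages. ∎

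## 6. Positive linear maps: proof of Theorem D

**(i) ⇒ (ii).** Use the trace norm. Let $E$ be a rank-one projection and let $f(x)=\min\{cx,1\}$ with $c\ge1$. Then $f(E)=E$, so $\operatorname{Tr}f(\Phi(E))\le\operatorname{Tr}\Phi(E)$. Letting $c\to\infty$ gives $\operatorname{rank}\Phi(E)\le\operatorname{Tr}\Phi(E)$. This step uses only functions with $f(0)=0$. The choice $f\equiv1$ gives $n\le\operatorname{Tr}\Phi(I)$.

**(ii) ⇒ (i).** Let $E$ be a rank-one projection such that $\Phi(E)$ has rank $r\ge1$. Write $\Phi(E)=\sum_{a=1}^r\nu_ay_ay_a^*$ with orthonormal $y_a$. With $\zeta$ a primitive $r$th root of unity, put
$$
z_b=r^{-1/2}\sum_{a=1}^r\zeta^{ab}\nu_a^{1/2}y_a,\qquad 1\le b\le r .
$$
This is the standard decomposition into rank-one terms of equal trace:
$$
\Phi(E)=\sum_{b=1}^rz_bz_b^*,\qquad\|z_b\|^2=\frac{\operatorname{Tr}\Phi(E)}r\ge1 .
$$

Let $A$ be normal. Apply this to each projection in a rank-one spectral decomposition of $A$, including those for the eigenvalue $0$. We obtain scalars $\alpha_i$ and vectors $z_i$ with $\|z_i\|\ge1$ such that, for every $f$,
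$$
\Phi(A)=\sum_{i=1}^Lz_i\alpha_iz_i^*,\qquad\Phi(f(|A|))=\sum_{i=1}^Lz_if(|\alpha_i|)z_i^* .
$$
Both matrices are supported on the span $\mathcal R$ of the $z_i$. Let $n'=\dim\mathcal R$, so that $n'\le L$.

If $n'\ge1$, apply Theorem B on $\mathcal R$, with the $1\times1$ matrices $\alpha_i$ and with $Z_i=z_i^*$. Taking Ky Fan norms gives
$$
\sum_{j=1}^kf\big(s_j(\Phi(A))\big)\le\sum_{j=1}^k\lambda_j\big(\Phi(f(|A|))\big) \tag{12}
$$
for $k\le n'$. If $f(0)=0$, all terms with $j>n'$ vanish on both sides, so (12) holds for all $k\le n$. We have not yet used $\operatorname{Tr}\Phi(I)\ge n$.

For general $f$ and $k>n'$, the right side of (12) equals $\operatorname{Tr}\Phi(f(|A|))$. It therefore suffices to treat $k=n$. Put $f_0=f-f(0)$, which is nonnegative and concave. By the case just proved,
$$
\begin{aligned}
\operatorname{Tr}f(|\Phi(A)|)&=nf(0)+\operatorname{Tr}f_0(|\Phi(A)|)\\
&\le f(0)\operatorname{Tr}\Phi(I)+\operatorname{Tr}\Phi(f_0(|A|))=\operatorname{Tr}\Phi(f(|A|)).
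\end{aligned}
$$
So (12) holds for all $k$, and Ky Fan's dominance principle gives (i). ∎

**Example.** For $n\ge2$, the map $\Phi(X)=(\operatorname{Tr}X)I-X$ on $\mathbb M_n$ is positive but not completely positive, so it is not a sum of congruences. It sends rank-one projections to projections, and $\operatorname{Tr}\Phi(I)=n(n-1)\ge n$. By Theorem D, it satisfies Bourin's inequality (i).
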